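\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Kajigaya's theorem]{A short proof of Kajigaya's theorem\\ on Lagrangian tori\\ in complex hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kajigaya's theorem on the Lagrangian $T^n$-orbits in $\C H^n$. These orbits are Hamiltonian stable and rigid if $n\leq 2$ or if they are monotone. For $n\geq 3$, infinitely many of them are Hamiltonian unstable, and almost none is Hamiltonian volume minimizing. We obtain the second variation by expanding the volume of a graph in action-angle coordinates, and we read off its sign from a few algebraic identities.
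\end{abstract}

\maketitle

\section{Introduction}

Following Oh \cite{Oh1,Oh2}, one calls a compact Lagrangian submanifold of a K\"ahler manifold {\it H-minimal} if its volume is stationary along all Hamiltonian deformations, and {\it H-stable} if in addition the second derivative of the volume along them is never negative. It is {\it Hamiltonian volume minimizing} if no compactly supported Hamiltonian diffeomorphism decreases its volume.

In $\C^n$, the products of circles $T(r_1,\ldots,r_n)=S^1(r_1)\times\cdots\times S^1(r_n)$ are H-stable for all radii $r_j>0$ \cite{Oh2}. Nevertheless, for $n\geq3$, Chekanov's classification of these tori \cite{Che} shows that they need not be Hamiltonian volume minimizing, as Viterbo \cite{V} noticed. Iriyeh and Ono \cite{IO} proved that minimality fails whenever three of the radii are distinct. In $\C P^n$, H-stability of all Lagrangian torus orbits is due to Ono \cite{Ono}, and the generic failure of minimality for $n\geq 3$ is again proved in \cite{IO}.

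Kajigaya \cite{Kaj} found that in the complex hyperbolic space even H-stability can fail. To state his result, realize $\C H^n$, with holomorphic sectional curvature $-4$, as the unit ball $B^n\subset\C^n$, and let $T^n$ rotate the coordinates. The Lagrangian orbits are the preimages of the tori $T(r_1,\ldots,r_n)$ under the diffeomorphism
\[
\Phi:B^n\to\C^n,\qquad \Phi(z)=\frac{z}{\sqrt{1-|z|^2}}.
\]
An H-stable Lagrangian is {\it rigid} if the Hamiltonian variations in the null space of the second variation are exactly the normal components of holomorphic Killing vector fields.

\begin{theorem}[Kajigaya \cite{Kaj}]\label{main}
Let $L=\Phi^{-1}(T(r_1,\ldots,r_n))\subset\C H^n$.
\begin{enumerate}
\item[(a)] For $n\leq2$, the orbit $L$ is H-stable and rigid.
\item[(b)] For $n\geq3$, the orbit $L$ is H-unstable whenever
\begin{equation}\label{unst}
\Big(1+\sum_{l=1}^n r_l^2\Big)^{1/2}r_i<r_jr_k
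\end{equation}
for some distinct $i,j,k$; thus infinitely many orbits are H-unstable. For every $n\geq1$, the monotone orbits, those with $r_1=\cdots=r_n$, are H-stable and rigid.
\item[(c)] For $n\geq3$, the orbit $L$ is not Hamiltonian volume minimizing whenever three of the $r_j$ are distinct. This covers an open dense set of orbits of full measure.
\end{enumerate}
\end{theorem}

The proof in \cite{Kaj}, the only one we know of, starts from Oh's second variation formula and transfers each of its terms to $\C^n$, using K\"ahler reduction and the geometry of geodesic spheres. The resulting quartic polynomial in the Fourier frequency is treated by a series of lemmas and, for $n=2$, by a further case analysis with a minimization over the radii. Part (c) is deduced from Chekanov's theorem.

Our proof differs in three respects. First, a Taylor expansion in action-angle coordinates gives the second variation directly (Proposition \ref{sv}), with no connection, curvature or second fundamental form. Second, the polynomial then appears in the compact form \eqref{Q}. In this form the case $n=2$ follows from two identities and the positivity of the metric, and the monotone case from a single identity. Third, for (c) we use one explicit isotopy in place of the classification. Apart from the standard description of $\C H^n$ and its holomorphic isometries \cite{G}, no earlier result is needed.

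Several ingredients have earlier sources. Action-angle coordinates for toric K\"ahler metrics come from Guillemin \cite{Gui} and Abreu \cite{Ab}. Ono \cite{Ono} computed the second variation of toric orbits in complex coordinates, and Oliveira and Sena-Dias \cite{OS} used the Hessian of the orbit volume to study minimal orbits. The destabilizing frequency in (b) and the idea of completing a square in the monotone case are taken from \cite{Kaj}. In (c), the competing torus is the one used in \cite{IO}, and the isotopy is that of Chekanov and Schlenk \cite[Lemma 4.1]{CS}.

\section{Preliminaries}

Let $L$ be a compact connected Lagrangian submanifold of a K\"ahler manifold $(M,\omega,g)$. A {\it Hamiltonian deformation} of $L$ is a smooth family of embeddings $\phi_t:L\to M$, starting at the inclusion, such that the $1$-form $\omega(\partial_t\phi_t,d\phi_t(\cdot))$ on $L$ is exact for every $t$. At $t=0$ we write this form as $du$ and call $u$ the {\it Hamiltonian function} of the deformation. Modulo constants, $u$ and the normal component of $\partial_t\phi_t|_{t=0}$ determine each other.

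Suppose that $M$ contains an open set $P\times T^n$, where $P\subset\R^n$ is open and $T^n=(\R/2\pi\Z)^n$, with coordinates $(a,\theta)$ in which
\begin{equation}\label{aa}
\omega=\frac12\sum_j da_j\wedge d\theta_j,\qquad
g=\sum_{j,k}\Big(\frac14G_{jk}\,da_jda_k+G^{jk}d\theta_jd\theta_k\Big).
\end{equation}
Here $G=(G_{jk})$ is a positive definite matrix depending only on $a$, and $G^{-1}=(G^{jk})$. The Lagrangian torus $L_a=\{a\}\times T^n$ has volume $(2\pi)^nV(a)$, where $V=(\det G)^{-1/2}$. For $m\in\Z^n$ put
\begin{equation}\label{Qdef}
\lambda(m)=\sum_{j,k}G_{jk}m_jm_k,\qquad
Q(m)=\lambda(m)^2+\frac{4\Hess V(m,m)}{V},
\end{equation}
where $\Hess V$ is the ordinary Hessian in the variables $a_j$, and everything is evaluated at $a$. Note that $\lambda(m)>0$ for $m\neq0$.

\begin{proposition}\label{sv}
The torus $L_a$ is H-minimal. Every $u\in C^\infty(T^n)$ is the Hamiltonian function of a Hamiltonian deformation of $L_a$. If $u=\sum_m\hat u_me^{\sqrt{-1}\,m\cdot\theta}$, then every such deformation satisfies
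\[
\frac{d^2}{dt^2}\Big|_{t=0}\Vol(\phi_t(L_a))=(2\pi)^nV(a)\sum_{m\in\Z^n}Q(m)\,|\hat u_m|^2 .
\]
\end{proposition}

\begin{proof}
For small $t$, the torus $\phi_t(L_a)$ is a graph over $T^n$. The form $\sigma=\sum a_jd\theta_j$ satisfies $d\sigma=2\omega$, so by Cartan's formula $\phi_t^*\sigma-\phi_0^*\sigma$ is exact. Hence the graph is
\[
\theta\mapsto(a+2\nabla f_t(\theta),\theta)
\]
for a smooth family of functions $f_t$ with $f_0=0$, where $\nabla$ denotes ordinary differentiation in $\theta$. By \eqref{aa}, the Hamiltonian function is $\partial_tf_t|_{t=0}$ up to a constant, so we may assume $f_t=tu+O(t^2)$. Conversely, $f_t=tu$ realizes any given $u$.

The metric induced on the graph has the matrix $G^{-1}+FGF$, where $F=\nabla^2f_t$ and $G$ is evaluated at $a+2\nabla f_t$. Therefore
\begin{align*}
\Vol(\phi_t(L_a))&=\int_{T^n}V(a+2\nabla f_t)\sqrt{\det\big(I+(GF)^2\big)}\,d\theta\\
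&=(2\pi)^nV+2\int_{T^n}dV(\nabla f_t)\,d\theta\\
&\quad+\frac{t^2}{2}\int_{T^n}\Big\{V\tr\big((G\nabla^2u)^2\big)+4\Hess V(\nabla u,\nabla u)\Big\}d\theta+O(t^3).
\end{align*}
In the last expression $G$, $V$ and the derivatives of $V$ are evaluated at $a$, so they are constant on $T^n$. The integral of $dV(\nabla f_t)$ thus vanishes for all $t$, which proves H-minimality. Parseval's identity, applied to the remaining integral, gives the formula.
\end{proof}

\section{Lagrangian tori in $\C H^n$}

\subsection{Geometry of $\C H^n$}
The metric of the ball model is
\[
g=\frac{\sum|dz_j|^2}{1-|z|^2}+\frac{|\sum\bar z_jdz_j|^2}{(1-|z|^2)^2}.
\]
Where no coordinate vanishes, write $z_j=e^{\rho_j+\sqrt{-1}\theta_j}$ and set
\[
a_j=\frac{|z_j|^2}{1-|z|^2}\quad(1\leq j\leq n),\qquad a_0=1+\sum_{j=1}^na_j=\frac1{1-|z|^2}.
\]
With $G^{jk}=a_j\delta_{jk}+a_ja_k$, substitution gives
\[
g=\sum_{j,k} G^{jk}(d\rho_jd\rho_k+d\theta_jd\theta_k),\qquad
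\omega=\sum_{j,k} G^{jk}d\rho_j\wedge d\theta_k,
\]
and $da_k=2\sum_jG^{jk}d\rho_j$. So \eqref{aa} holds on $(\R_{>0})^n\times T^n$, with
\begin{equation}\label{GV}
G_{jk}=\frac{\delta_{jk}}{a_j}-\frac1{a_0},\qquad V=\sqrt{a_0a_1\cdots a_n}.
\end{equation}
The components of $\Phi$ are $\sqrt{a_j}\,e^{\sqrt{-1}\theta_j}$. Hence $\Phi$ is symplectic on a dense set, and so everywhere. Moreover, $\Phi^{-1}(T(r_1,\ldots,r_n))=L_a$ with $a_j=r_j^2$.

\subsection{The second variation}
For $m\in\Z^n$ set
\[
m_0=m_1+\cdots+m_n,\qquad w_\alpha=\frac{m_\alpha}{a_\alpha}\quad(0\leq\alpha\leq n).
\]
The derivative of $a_\alpha$ in the direction $m$ is $m_\alpha$, also for $\alpha=0$. The first two derivatives of $\log V$ in this direction are therefore $\frac12\sum w_\alpha$ and $-\frac12\sum w_\alpha^2$, and \eqref{Qdef} becomes
\begin{equation}\label{Q}
Q(m)=\lambda(m)^2+\Big(\sum_{\alpha=0}^nw_\alpha\Big)^2-2\sum_{\alpha=0}^nw_\alpha^2,
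\qquad
\lambda(m)=\sum_{j=1}^n\frac{m_j^2}{a_j}-\frac{m_0^2}{a_0}.
\end{equation}

Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$, and let $\cR$ consist of the vectors $0$, $\pm e_j$ and $e_j-e_k$. For $m\in\cR\setminus\{0\}$ exactly two of the $w_\alpha$ are nonzero, and $\lambda(m)$ is the absolute value of their difference. Hence $Q$ vanishes on $\cR$. By Proposition \ref{sv}, the orbit $L_a$ is H-stable as soon as
\begin{equation}\label{pos}
Q(m)>0\quad\text{for all } m\in\Z^n\setminus\cR .
\end{equation}
We shall see in Subsection \ref{rig} that \eqref{pos} also implies rigidity.

\section{The torus orbits in $\C H^n$}

\subsection{Unstable orbits and monotone orbits}

\begin{proposition}\label{pu}
If \eqref{unst} holds for some distinct $i,j,k$, then $L_a$ is H-unstable.
\end{proposition}

\begin{proof}
Take $m=e_j+e_k-e_i$, so that $m_0=1$. Put $x=1/a_j+1/a_k$ and $y=1/a_i-1/a_0$. Then $\lambda(m)=x+y$ and $\sum w_\alpha=x-y$, and so
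\[
Q(m)=2x^2+2y^2-2\Big(\frac1{a_j^2}+\frac1{a_k^2}+\frac1{a_i^2}+\frac1{a_0^2}\Big)=\frac4{a_ja_k}-\frac4{a_0a_i}.
\]
Since \eqref{unst} says that $a_0a_i<a_ja_k$, the second variation is negative for $u=\cos(m\cdot\theta)$.
\end{proof}

For $n\geq3$, inequality \eqref{unst} holds for all sufficiently small $r_i$ once the other radii are fixed. This gives infinitely many H-unstable orbits.

\begin{proposition}\label{pm}
If $n\geq2$ and $a_1=\cdots=a_n$, then \eqref{pos} holds.
\end{proposition}

\begin{proof}
Let $m\notin\cR$, and put $A=\sum_{j=1}^nm_j^2$ and $\tau=a_1/a_0<1/2$. By \eqref{Q},
\begin{align*}
a_1^2\,Q(m)&=(A-\tau m_0^2)^2+(1+\tau)^2m_0^2-2(A+\tau^2m_0^2)\\
&=(A-\tau m_0^2-1)^2+(1-\tau^2)m_0^2-1 .
\end{align*}
If $|m_0|\geq2$, this is positive because $(1-\tau^2)m_0^2>3$. If $|m_0|=1$, it equals $(A-1)(A-1-2\tau)$, and $m\notin\cR$ forces $A\geq2$. If $m_0=0$, it equals $A(A-2)$, and $m\notin\cR$ forces $A>2$.
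\end{proof}

\subsection{The case $n\leq2$}

\begin{proposition}\label{p2}
If $n\leq2$, then \eqref{pos} holds for every $a$.
\end{proposition}

\begin{proof}
Let $m\notin\cR$ and write $\lambda=\lambda(m)>0$. If $n=1$, then $\lambda=m_1(w_1-w_0)$ and $|m_1|\geq 2$, so $Q(m)=\lambda^2-(w_1-w_0)^2>0$.

Let $n=2$. Replacing $m$ by $-m$ and exchanging the indices $1,2$ if necessary, we may assume that $m_0\geq0$ and $w_1\geq w_2$. At least one of $m_1,m_2$ is then positive, so $w_1>0$ and $m_1\geq1$. With
\[
p=w_1-w_2+w_0,\qquad q=w_1-w_2-w_0,
\]
formula \eqref{Q} can be written in the two ways
\begin{equation}\label{two}
Q(m)=\lambda^2-p^2+4w_0w_1=\lambda^2-q^2+4w_0w_2 .
\end{equation}

Suppose that $m_2<0$. Then $m_1\geq m_0+1$, and $m_1\geq2$ because $m\neq(1,-1)$. Hence
\begin{align*}
\lambda-p&=\frac{m_1(m_1-1)}{a_1}+\frac{m_2(m_2+1)}{a_2}-\frac{m_0(m_0+1)}{a_0}\\
&\geq m_1(m_1-1)\Big(\frac1{a_1}-\frac1{a_0}\Big)>0 .
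\end{align*}
Thus $\lambda>p\geq0$, and the first expression in \eqref{two} is positive.

Suppose that $m_2\geq0$. The vector $k=m-e_1$ is nonzero and has nonnegative entries, so
\[
\lambda-q=\lambda(k)+k_1\Big(\frac1{a_1}-\frac1{a_0}\Big)+k_2\Big(\frac1{a_2}-\frac1{a_0}\Big)>0 .
\]
If $q\geq0$, it follows that the second expression in \eqref{two} is positive. If $q<0$, note that $a_0w_0=a_1w_1+a_2w_2\leq a_0w_1$. So $w_1$ is at least as large as both $w_0$ and $w_2$, and $0<-q\leq\min(w_0,w_2)$. Hence $q^2\leq w_0w_2$, and $Q(m)\geq\lambda^2>0$.
\end{proof}

\subsection{Rigidity of the H-stable orbits}\label{rig}

\begin{proposition}\label{pr}
If \eqref{pos} holds, then $L_a$ is H-stable and rigid.
\end{proposition}

\begin{proof}
By Proposition \ref{sv}, the second variation is nonnegative, and its null space consists of the real trigonometric polynomials with frequencies in $\cR$. We must show that these are exactly the restrictions to $L_a$ of the Hamiltonians of holomorphic Killing fields.

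Let $\langle Z,W\rangle=-Z_0\overline W_0+\sum_{j=1}^n Z_j\overline W_j$. The quadric $\langle Z,Z\rangle=-1$ is a circle bundle over $\C H^n$ with the section $Z=(1,z)/\sqrt{1-|z|^2}$, and the holomorphic Killing fields are induced by the elements $X\in\mathfrak u(1,n)$. The $1$-form ${\rm Im}\langle dZ,Z\rangle$ on the quadric is $U(1,n)$-invariant and is constant on the generator of the circle action, so its differential descends to $\C H^n$. Along the section the form equals $\sum a_jd\theta_j$, so this differential is $2\omega$. By Cartan's formula, the field induced by $X$ has the Hamiltonian $-\frac12{\rm Im}\langle XZ,Z\rangle$. As $X$ varies, this runs through all Hermitian forms in $Z$. On $L_a$ we have, with $\theta_0=0$,
\[
Z_\alpha\overline Z_\beta=\sqrt{a_\alpha a_\beta}\,e^{\sqrt{-1}(\theta_\alpha-\theta_\beta)}\qquad(0\leq\alpha,\beta\leq n),
\]
and the frequencies occurring here are precisely the elements of $\cR$.
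\end{proof}

Propositions \ref{pu}--\ref{pr} prove parts (a) and (b) of Theorem \ref{main}.

\subsection{The Hamiltonian volume minimizing property}
Orbits with fewer than three distinct radii lie on finitely many hyperplanes $r_j=r_k$ when $n\geq3$. So the following proposition proves part (c).

\begin{proposition}
If three of $a_1,\ldots,a_n$ are distinct, then $L_a$ is not Hamiltonian volume minimizing.
\end{proposition}

\begin{proof}
Renumber so that $a_1<a_2<a_3$. Identify $\C H^n$ symplectically with $\C^n$ by $\Phi$, and denote the coordinates of $\C^n$ by $\zeta_j$. The map
\[
\Psi(\zeta)=\Big(\zeta_1,\ \zeta_2\frac{\zeta_3}{|\zeta_3|},\ \sqrt{|\zeta_3|^2-|\zeta_2|^2}\,\frac{\zeta_3}{|\zeta_3|},\ \zeta_4,\ldots,\zeta_n\Big)
\]
is a diffeomorphism from $U=\{|\zeta_2|<|\zeta_3|\}$ onto $U'=\{\zeta_3\neq0\}$. In action-angle coordinates it replaces $\theta_2$ by $\theta_2+\theta_3$ and $a_3$ by $a_3-a_2$. It therefore preserves $\sum a_jd\theta_j$ and is symplectic.

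The rotations
\[
R_t(\zeta)=(\zeta_1\cos t-\zeta_2\sin t,\ \zeta_1\sin t+\zeta_2\cos t,\ \zeta_3,\ldots,\zeta_n)
\]
form a Hamiltonian flow preserving $U'$. Hence $\Psi^{-1}R_t\Psi$ is a Hamiltonian flow on $U$. The torus $L_a$ lies in $U$, and the maps $\Psi$, $R_{\pi/2}$, $\Psi^{-1}$ carry it successively to the orbits whose first three parameters are
\[
(a_1,a_2,a_3-a_2),\qquad(a_2,a_1,a_3-a_2),\qquad(a_2,a_1,a_3-a_2+a_1),
\]
the other parameters being unchanged. Multiply the Hamiltonian of this flow by a function in $C_c^\infty(U)$ that equals $1$ near the compact set swept out by $L_a$ for $0\leq t\leq\pi/2$. This yields a compactly supported Hamiltonian diffeomorphism of $\C H^n$ taking $L_a$ to the last of these orbits.

By \eqref{GV}, the function $V$ is symmetric in $a_1,\ldots,a_n$ and strictly increasing in each of them. Since $a_3-a_2+a_1<a_3$, the new orbit has smaller volume than $L_a$.
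\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abreu, {\it K\"ahler geometry of toric manifolds in symplectic coordinates}, Fields Inst. Commun. {\bf 35} (2003), 1--24.

\bibitem{Che} Yu. V. Chekanov, {\it Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. {\bf 223} (1996), 547--559.

\bibitem{CS} Yu. Chekanov and F. Schlenk, {\it Lagrangian product tori in tame symplectic manifolds}, arXiv:1502.00180.

\bibitem{G} W. M. Goldman, {\it Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem{Gui} V. Guillemin, {\it Kaehler structures on toric varieties}, J. Differential Geom. {\bf 40} (1994), 285--309.

\bibitem{IO} H. Iriyeh and H. Ono, {\it Almost all Lagrangian torus orbits in $\C P^n$ are not Hamiltonian volume minimizing}, arXiv:1512.01940.

\bibitem{Kaj} T. Kajigaya, {\it On Hamiltonian stable Lagrangian tori in complex hyperbolic spaces}, arXiv:1808.07745.

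\bibitem{Oh1} Y.-G. Oh, {\it Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds}, Invent. Math. {\bf 101} (1990), 501--519.

\bibitem{Oh2} Y.-G. Oh, {\it Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. {\bf 212} (1993), 175--192.

\bibitem{OS} G. Oliveira and R. Sena-Dias, {\it Minimal Lagrangian tori and action-angle coordinates}, arXiv:2004.14697.

\bibitem{Ono} H. Ono, {\it Hamiltonian stability of Lagrangian tori in toric K\"ahler manifolds}, Ann. Global Anal. Geom. {\bf 31} (2007), 329--343.

\bibitem{V} C. Viterbo, {\it Metric and isoperimetric problems in symplectic geometry}, J. Amer. Math. Soc. {\bf 13} (2000), 411--431.

\end{thebibliography}

\end{document}
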